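\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Recurrent patterns from arbitrary initial loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add weak noise to the variational search for periodic orbits. We prove that the resulting flow in loop space, completed by the Newton descent of Cvitanovi\'c and Lan, converges from every initial loop, in an expected time polynomial in the space-time volume. The theorem covers transitive hyperbolic sets of flows and a class of hyperbolic lattice field theories in any dimension. A local version removes the defects of a guess with linear work. For an explicit field theory in this class, the Newton and gradient descents succeed from a random guess with exponentially small probability.
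\end{abstract}

\section{Introduction}

Periodic orbit theory describes a turbulent field by the unstable patterns that it revisits. To use it one has to find these patterns, and the larger a pattern is, the harder it is to guess. Cvitanovi\'c and Lan \cite{CL,LC} proposed to guess a whole loop, to measure by a cost function how badly it violates the equations of motion, and to remove the cost by a flow in fictitious time, the Newton descent. Their approach has since been made matrix-free \cite{AAS,PS}, moved to learned coordinates \cite{BS}, and combined with preconditioned Krylov solvers \cite{LB}.

Does the loop reach a periodic orbit? All of these methods rely on a good guess. The Newton descent stops where its linearization becomes singular. The gradient flow can always be continued, but it may end in a local minimum of positive cost \cite{AAS}, such as the \emph{ghost} left by a saddle-node bifurcation \cite{ghost}. A single trapped spot spoils the whole loop, so the difficulty grows with the number $V$ of space-time points.

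The usual remedies scale badly. Near recurrences of $N$ independent chaotic sites are exponentially rare in $N$, and grids in phase space \cite{DJ} grow exponentially with its dimension. Continuation from a solvable limit \cite{SM} is efficient, but one has to know the limit and the path to it. Noise makes a search converge on any compact space \cite{HKS,HE}, but the general theory does not give a time polynomial in $V$.

Here we prove such a bound. The idea is that the loop need not come to thermal equilibrium. Equilibrium in boxes of fixed size is reached quickly, whatever the global landscape. For the systems considered below, any defect can be made cheaper by a change inside such a box. At a temperature of order $1/\log V$ the loop therefore loses all of its defects at once, and the Newton descent can finish the job. To our knowledge this is the first guarantee of convergence from every initial loop, at polynomial cost, for a variational periodic orbit search.

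Several ingredients are borrowed. Langevin flows of paths are a known sampling tool \cite{HSV}. Deducing local equilibrium from entropy production goes back to Holley \cite{Holley}, and was recently applied to slowly mixing algorithms \cite{CWZZ,LMRRW}. Our gluing property is a continuous analogue of the finite extension property of subshifts \cite{BMP}, itself a relative of Bowen's specification \cite{Bowen}. For subshifts that property is known to be a conjugacy invariant \cite{BMP} and to give periodic points \cite{PoS}. Local removal of defects from tilings is studied in \cite{FMT}.

In Sec.~\ref{s:search} we set up the cost function and review the Newton descent near a solution. Sec.~\ref{s:thermal} contains the main result, Theorem~\ref{t:main}, and its proof. In Sec.~\ref{s:ext} we give the local version and show that our hypotheses survive continuation. Sec.~\ref{s:appl} treats examples, including one that defeats the deterministic descents, and Sec.~\ref{s:sum} discusses what remains open.

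\section{Periodic Orbit Searches}\label{s:search}

\subsection{Loops and Their Cost}

To treat flows and fields together, we place the unknowns on a lattice $\Z^k$ whose first coordinate is time. Each site $z$ carries a variable $x_z$ in a flat torus $\T^m$. (A bounded region of $\R^m$ fits inside a large torus.) The configurations form a compact space $\Omega$, with a metric $\dist$ for the product topology and shifts $(\sigma^zx)_w=x_{z+w}$. We write $|z|$ for the maximum norm, $Q_R(z)=\{w:|w-z|\le R\}$ for a box, and $\|\cdot\|$ for the supremum over sites. We use four notions.

\medskip\noindent
{\bf local cost:} a smooth function $e\ge0$ of the variables $x_w$, $|w|\le r$. We put $e_z(x)=e(\sigma^zx)$ and $e_{\max}=\max e$.

\smallskip\noindent
{\bf solution:} a configuration with $e_z=0$ for all $z$. The set $X$ of solutions is assumed nonempty.

\smallskip\noindent
{\bf loop:} a configuration with periods $L_1,\dots,L_k$. Its volume is $V=L_1\cdots L_k$, and its cost $E=\sum_ze_z$ is summed over one period cell.

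\smallskip\noindent
{\bf $\delta$-defect:} a site with $e_z>\delta$.

\medskip
Constants $C,c>0$ may depend on the system and on fixed tolerances, but never on the periods or on the configuration. By compactness, for each $\theta>0$ there are $s$ and $\delta'>0$ such that
\begin{equation}\label{e:cpt}
e_w(x)\le\delta'\ \text{ for all } w\in Q_s(z)\quad\Longrightarrow\quad \dist(\sigma^zx,X)\le\theta .
\end{equation}

\paragraph{Flows.} Let $f^t$ be the flow of a smooth vector field $v$ on $\R^d$. Let $\Lambda$ be a compact set which is the largest invariant subset of an open neighborhood $U$. Choose $h>0$ and a compact $K\supset\Lambda$ with $f^t(K)\subset U$ for $0\le t\le3h$. Take $k=1$, and let $x_i=(u_i,t_i)$ consist of a point and a flight time. Put
\begin{equation}\label{e:flow}
F_i=u_{i+1}-f^{t_i}(u_i),\qquad e_i=|F_i|^2+W(x_i),
\end{equation}
where the smooth \emph{wall} $W\ge0$ vanishes exactly on $K\times[h,3h]$. Formula (\ref{e:flow}) is needed only near the zeros of $e$. On the rest of the torus any smooth positive extension will do. The solutions are the orbits in $\Lambda$, cut into flights of duration between $h$ and $3h$.

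For short flights, $F_i\approx\Delta s\,(\tilde v-\lambda v)$, where $\tilde v$ is the tangent of the loop, $\Delta s$ is the parameter step and $\lambda=t_i/\Delta s$. So $E$ discretizes the functional of \cite{CL}, with a local $\lambda$, in such a way that its zeros are exact orbits. Our hypothesis for flows is

\medskip\noindent
{\bf (T)} $\Lambda$ is topologically transitive, hyperbolic, and free of equilibria.

\paragraph{Lattice fields.} Here $e=|F|^2+W$, where $F$ and $W\ge0$ are smooth functions of range $r$. The field equations are $F_z(x)=F(\sigma^zx)=0$, and $W$ confines the search to a region of interest. The values of $F$ lie in $\R^m$ or in $\T^m$. In the second case $|F|^2$ is smoothed away from $F=0$, and kept positive there. We assume hyperbolicity and gluing:

\medskip\noindent
{\bf (H)} There are $\kappa,\rho>0$ such that for each $y\in X$ the linearization $DF(y)$ is invertible on $\ell^\infty$ with $\|DF(y)^{-1}\|\le\kappa$, and $W(x)=0$ whenever $|x_w-y_w|\le\rho$ for all $|w|\le r$.

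\smallskip\noindent
{\bf (G)} For each $\theta>0$ there is $\theta'>0$ such that every $x\in\Omega$ has a companion $y\in X$ with $\dist(\sigma^zx,\sigma^zy)\le\theta$ at all sites $z$ where $\dist(\sigma^zx,X)\le\theta'$.

\medskip
In words, (G) says that one solution shadows all the regions in which $x$ looks like a solution. It suffices to check it with the conclusion $|x_z-y_z|\le\theta$, because a very small value of $\dist(\sigma^zx,X)$ makes the same quantity small on a large box around $z$. Both hypotheses concern the equations only. The search is never told what the solutions or their companions are.

\subsection{Newton Descent near a Solution}

For fields put $J(x)=DF(x)$. For flows put
\[
J(x)(\xi,\vartheta)_i=\bigl(\xi_{i+1}-Df^{t_i}(u_i)\xi_i-\vartheta_i\,v(f^{t_i}u_i),\ \ v(u_i)\cdot\xi_i\bigr),
\]
and pad each $F_i$ with a zero, so that every point moves transversally to the flow. On a loop, $J$ is a square matrix. The Newton descent is
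\begin{equation}\label{e:newton}
J(x)\,\frac{dx}{d\tau}=-F(x),\qquad\text{so that}\qquad F(x(\tau))=e^{-\tau}F(x(0)).
\end{equation}
The next lemma is a form of classical periodic shadowing \cite{KH,CKP}, and we claim no novelty for it.

\begin{lemma}\label{l:newton}
Assume (T) or (H). There are $\delta_0,C_0>0$ such that, from any loop without $\delta$-defects, $\delta\le\delta_0$, the flow (\ref{e:newton}) exists for all $\tau\ge0$ and converges to an exact periodic solution $y$, with $\|x(\tau)-y\|\le C_0\sqrt\delta\,e^{-\tau}$.
\end{lemma}

\begin{proof}
We claim that for some $\delta_1$ and $C_0$ we have $\|J^{-1}\|\le C_0$ on all loops without $\delta_1$-defects. Otherwise there are loops $x^j$ with $\max_ze_z\to0$ and periodic vectors $\zeta^j$ with $\|\zeta^j\|=1$ and $\|J(x^j)\zeta^j\|\to0$. Translate so that $|\zeta_0^j|=1$ and pass to a sitewise limit. This gives $y\in X$ and a bounded $\zeta\ne0$ with $J(y)\zeta=0$. For fields this contradicts (H).

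For flows write $\zeta=(\xi,\vartheta)$, and let $T_i$ be the signed time from site $0$ to site $i$. Then $\xi_i-Df^{T_i}\xi_0$ is parallel to $v$. Boundedness as $i\to\pm\infty$ forces the unstable and stable components of $\xi_0$ to vanish. So $\xi_0$ is both parallel and orthogonal to $v$, and is zero. The same holds at every site, and then $\vartheta=0$ because $v\neq0$. This proves the claim.

While there are no $\delta_1$-defects, $\|dx/d\tau\|\le C_0\sqrt\delta\,e^{-\tau}$, and hence $e_z\le\delta+C\sqrt\delta$. For small $\delta_0$ this stays below $\delta_1$. So the flow exists for all time and converges to a zero of $F$. If $\delta_1$ was chosen small, then for fields the wall vanishes at the limit by (\ref{e:cpt}) and (H). For flows the limiting orbit lies in $U$, hence in $\Lambda$.
\end{proof}

\section{Thermal Descent in Loop Space}\label{s:thermal}

It remains to get from an arbitrary loop to one without defects. We use the \emph{thermal descent}
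\begin{equation}\label{e:sde}
dx_z=-\frac{\partial E}{\partial x_z}\,d\tau+\sqrt{2/\beta}\;dB_z ,
\end{equation}
where the $B_z$ are independent Brownian motions, one for each site of the period cell. Each site interacts only with its neighbors, and no matrix is inverted. Our main result is the following.

\begin{theorem}\label{t:main}
Assume (T) for a flow, or (H) and (G) for a lattice field, and fix $0<\delta\le\delta_0$. There are constants $b,C,L_0$ with the following property. For all periods $L_j\ge L_0$, all $\beta\ge b\log V$ and \emph{every} initial loop, the thermal descent reaches a loop without $\delta$-defects in expected time at most $Ve^{C\beta}$. From that loop the Newton descent converges, at rate $e^{-\tau}$, to an exact periodic solution. In particular, for $\beta=b\log V$ the expected time of the thermal stage is at most $V^{1+Cb}$.
\end{theorem}

The proof rests on one more notion.

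\medskip\noindent
{\bf $(R,\eta)$-improvable site:} a site $z$ such that some change of the variables in $Q_R(z)$ lowers $\sum_we_w$ by at least $\eta$.

\medskip\noindent
Only finitely many terms change, so this makes sense for any configuration. If all periods exceed $2(R+r)$, as we assume from now on, it means the same for a loop as for its periodic extension. We first show that the thermal descent removes improvable sites, and then that every defect is improvable.

\subsection{Equilibrium in Boxes}

\begin{proposition}\label{p:entropy}
Take any local cost and fix $R$ and $\eta>0$. Let $N(x)$ be the number of $(R,\eta)$-improvable sites in the period cell. For all $\beta\ge1$, $\Theta>0$ and every initial loop,
\begin{equation}\label{e:N}
\frac1\Theta\int_1^{1+\Theta}\mathbb E\,N(x(\tau))\,d\tau\ \le\ CV\Bigl(e^{-\beta\eta/2}+\frac{e^{C\beta}}{\Theta}\Bigr).
\end{equation}
\end{proposition}

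\begin{proof}
Let $dx$ be normalized Lebesgue measure on $\T^{mV}$, and let $d\mu=Z^{-1}e^{-\beta E}dx$ be the Gibbs measure. Note that $Z\le1$. For $\tau>0$ the law $\nu_\tau$ of $x(\tau)$ has a smooth positive density $\psi_\tau^2$ with respect to $\mu$. By the Fokker--Planck equation, the relative entropy $H(\tau)=\int\psi_\tau^2\log\psi_\tau^2\,d\mu\ge0$ satisfies
\[
\frac{dH}{d\tau}=-\frac4\beta\int|\nabla\psi_\tau|^2\,d\mu .
\]

To bound $H(1)$, let $\omega$ be the law at time $1$ of (\ref{e:sde}) without its drift. By Girsanov's theorem, the entropy of $\nu_1$ relative to $\omega$ is at most $\frac\beta4\sup|\nabla E|^2\le C\beta V$. The heat kernel gives $d\omega/dx\le(C\beta)^{mV/2}$, and $dx/d\mu=Ze^{\beta E}\le e^{C\beta V}$. Adding the three contributions gives $H(1)\le C\beta V$. Therefore
\begin{equation}\label{e:fisher}
\int_1^\infty\!\!\int|\nabla\psi_\tau|^2\,d\mu\,d\tau\le C\beta^2V .
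\end{equation}

Now fix a box $Q=Q_R(z)$, freeze the variables outside it, and let $\mu_Q$ be the conditional Gibbs measure. As a function of the variables in $Q$, the cost has oscillation and Lipschitz constant at most $C$. This has two consequences.

First, the density of $\mu_Q$ lies between $e^{-C\beta}$ and $e^{C\beta}$. The Poincar\'e inequality of the flat torus then gives
\[
\operatorname{Var}_{\mu_Q}\psi\le Ce^{C\beta}\int|\nabla_Q\psi|^2\,d\mu_Q .
\]
Second, if $E_*$ is the minimum over the variables in $Q$, then
\begin{equation}\label{e:vol}
\text{the set }\{E\le E_*+\eta/2\}\text{ has Lebesgue measure at least }c .
\end{equation}
The site $z$ is improvable exactly on the set $A=\{E\ge E_*+\eta\}$, so (\ref{e:vol}) gives $\mu_Q(A)\le Ce^{-\beta\eta/2}$.

Let $\bar\psi$ be the mean of $\psi$ under $\mu_Q$. From $\psi^2\le2\bar\psi^2+2(\psi-\bar\psi)^2$ we get
\[
\int_A\psi^2\,d\mu_Q\le Ce^{-\beta\eta/2}\int\psi^2\,d\mu_Q+Ce^{C\beta}\int|\nabla_Q\psi|^2\,d\mu_Q .
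\]
Take $\psi=\psi_\tau$, integrate over the frozen variables and sum over $z$. Each site lies in $(2R+1)^k$ boxes, so
\[
\mathbb E\,N(x(\tau))\le CVe^{-\beta\eta/2}+Ce^{C\beta}\int|\nabla\psi_\tau|^2\,d\mu .
\]
Average over $\tau$ and use (\ref{e:fisher}).
\end{proof}

\subsection{Every Defect Can Be Improved}

\begin{lemma}\label{l:repair}
Assume (T), or (H) and (G). For every $\delta>0$ there are $R$ and $\eta>0$ such that every $\delta$-defect of every configuration is $(R,\eta)$-improvable.
\end{lemma}

We may suppose that the defect is at the origin, $e_0(x)>\delta$.

\begin{proof}[Proof for flows]
Let $\theta>0$, to be fixed below. By transitivity and compactness there is an integer $M$ such that for any $p,q\in\Lambda$ some orbit segment in $\Lambda$, of duration between $h$ and $Mh$, starts within $\theta$ of $p$ and ends within $\theta$ of $q$. Such a segment can be cut into $j\le M$ flights with durations in $[h,2h]$.

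Given $n\ge2M$, follow the orbit of $p$ for a time $nh$, and join its end point to $q$ in the way just described. Cut the first piece into $n-j$ equal flights, which also have durations in $[h,2h]$. Thus $p$ can be joined to $q$ by exactly $n$ flights in $\Lambda$, with two jumps of size at most $\theta$.

By (\ref{e:cpt}) there are $s$ and $\delta'$ such that $x_i$ is within $\theta$ of $\Lambda\times[h,3h]$ whenever $Q_s(i)$ has no $\delta'$-defect. Call such a site $i$ good. Choose $R$ so large that each of the intervals $I_+=(M,R]$ and $I_-=-I_+$ contains more than $(2e_{\max}+1)/\delta'$ disjoint blocks of $2s+1$ sites.

Suppose that one of the intervals has no good site. Then each of its blocks has a $\delta'$-defect, so it carries a cost above $2e_{\max}+1$. Replace $x$ on this interval by any solution. Only the two terms at its ends remain, and the cost falls by at least $1$.

Otherwise take good sites $i_\pm\in I_\pm$. Let $(u,t)\in\Lambda\times[h,3h]$ be within $\theta$ of $x_{i_-}$, and put $p=f^t(u)$. Let $q\in\Lambda$ be within $\theta$ of $u_{i_+}$. Replace the $n=i_+-i_--1\ge2M$ variables strictly between $i_-$ and $i_+$ by $n$ flights from $p$ to $q$. The affected terms are $e_i$ with $i_-\le i<i_+$, and before the change they included $e_0>\delta$. Afterwards at most three of them are nonzero, and each is at most $C_1\theta$, where $C_1$ depends only on the Lipschitz constant of $e$. Choose $\theta=\delta/6C_1$. The lemma holds with $\eta=\min(1,\delta/2)$.
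\end{proof}

For fields, the boundary of a box grows with the box and may be crossed by other defects, so a further idea is needed. We use the hole-filling argument of elliptic regularity \cite{Widman}.

\begin{proof}[Proof for fields]
\emph{Step 1: a solution whose distance from $x$ is controlled by the local cost.}
Put $\|\xi\|_z=\sup_we^{-\gamma|w-z|}|\xi_w|$. Since $DF(y)$ has finite range, conjugating it by the weight $e^{-\gamma|w-z|}$ changes it by $O(\gamma)$ in operator norm. By (H) we can therefore fix $\gamma\in(0,1]$ so that
\begin{equation}\label{e:weight}
\|\xi\|_z\le2\kappa\,\|DF(y)\xi\|_z
\end{equation}
for all $y\in X$, all $z$ and all bounded $\xi$.

Let $\theta>0$ be small. By (G) and (\ref{e:cpt}) there are $s$ and $\delta'$, independent of $x$, and a solution $y$ with the following property: $x$ and $y$ differ by at most $\theta$ on $Q_r(w)$ whenever $Q_s(w)$ has no $\delta'$-defect. Call such a site $w$ good, and let $\xi_w\in\R^m$ be a shortest lift of $x_w-y_w$. At a good site, Taylor's formula and $F_w(y)=0$ give
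\[
|(DF(y)\xi)_w|\le\sqrt{e_w(x)}+C_1\theta\max_{Q_r(w)}|\xi| ,
\]
with $C_1$ independent of $\theta$. At any other site, since $\xi$ is bounded,
\[
|(DF(y)\xi)_w|\le C\le C\,\delta'^{-1/2}\max_{Q_s(w)}\sqrt{e(x)} .
\]
Insert these bounds in (\ref{e:weight}), and fix $\theta$ so that $2\kappa C_1e^{\gamma r}\theta\le\frac12$. The term containing $\xi$ is absorbed on the left, which leaves $\|\xi\|_z\le C\|\sqrt{e(x)}\|_z$. Hence, for every $z$,
\begin{equation}\label{e:error}
|\xi_z|^2\le C\sum_we^{-2\gamma|w-z|}e_w(x).
\end{equation}

\emph{Step 2: choice of the box.}
Let $x^\ell$ equal $y$ on $Q_\ell(0)$ and $x$ elsewhere, and let $g_\ell$ be the resulting decrease of the cost. The terms with $|w|>\ell+r$ do not change, and those with $|w|\le\ell-r$ become zero. The smooth function $e_w\ge0$ vanishes at $y$, and so does its gradient. Each remaining term thus satisfies $e_w(x^\ell)\le C\sum_{Q_r(w)}|\xi|^2$. Therefore
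\[
g_\ell\ \ge\ \sum_{|w|\le\ell}e_w(x)\ -\ C\!\!\sum_{\ell-2r\le|w|\le\ell+2r}\!\!|\xi_w|^2 .
\]
Average over $\ell\ge0$ with the probabilities $\pi_\ell=(1-e^{-\alpha})e^{-\alpha\ell}$, where $0<\alpha\le\gamma$. The first sum averages to
\[
S=\sum_we^{-\alpha|w|}e_w(x)>\delta .
\]
Since $\pi_\ell\le\alpha e^{-\alpha\ell}$, the second term averages to at most $C\alpha\sum_ze^{-\alpha|z|}|\xi_z|^2$. Now use (\ref{e:error}) and
\[
e^{-\alpha|z|}e^{-2\gamma|w-z|}\le e^{-\alpha|w|}e^{-\gamma|w-z|}.
\]
This bounds the second term by $C_2\alpha S$, with $C_2$ independent of $\alpha$.

Fix $\alpha$ with $C_2\alpha\le\frac12$. Then $\sum_\ell\pi_\ell g_\ell>\delta/2$. As $g_\ell\le C(1+\ell)^k$, there is an $R$, independent of $x$, such that the terms with $\ell>R$ contribute at most $\delta/4$. So $g_\ell\ge\delta/4$ for some $\ell\le R$, and the lemma holds with $\eta=\delta/4$.
\end{proof}

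\subsection{Proof of the Main Result}

Take $R$ and $\eta$ from Lemma~\ref{l:repair}, and $L_0>2(R+r)$. Let $\tau_\delta$ be the first time at which the loop has no $\delta$-defect. Before that time $N\ge1$, so by (\ref{e:N})
\[
\mathbb P(\tau_\delta>1+\Theta)\le CVe^{-\beta\eta/2}+CVe^{C\beta}/\Theta .
\]
Choose $b$ so that $\beta\ge b\log V$ implies $\beta\ge1$ and makes the first term at most $\frac14$. Take $\Theta=4CVe^{C\beta}$. The probability is then at most $\frac12$ for every initial loop, and the Markov property gives $\mathbb E\,\tau_\delta\le2(1+\Theta)$. After enlarging $C$, this is the stated bound. Lemma~\ref{l:newton} completes the proof of Theorem~\ref{t:main}.\qed

\section{Extensions of the Method}\label{s:ext}

\subsection{Local Heating}

If $R$ and $\eta$ are known, we can confine the heat to the defects. As long as the loop has a $\delta$-defect $z$, make the following \emph{trial}. Redraw the variables in $Q_R(z)$ uniformly at random. Keep the new values if $E$ has fallen by at least $\eta/2$, and otherwise restore the old ones. When no defect is left, switch to the Newton descent.

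\begin{theorem}\label{t:local}
Under the hypotheses of Theorem~\ref{t:main}, for every initial loop $x$, the expected number of trials is at most $CE(x)$, and at most $CE(x)$ sites are changed. The Newton descent then converges to a periodic solution $y$ with $|x_z-y_z|\le C_0\sqrt\delta$ at all the other sites.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:repair}, the cost before a trial is at least $E_*+\eta$. By (\ref{e:vol}), the trial is accepted with probability at least $c$, whatever happened earlier. Since $E\ge0$, at most $2E(x)/\eta$ trials are accepted, and each changes at most $(2R+1)^k$ sites. The last assertion is Lemma~\ref{l:newton}.
\end{proof}

Any proposal whose density is bounded below would serve as well. A trial evaluates a bounded number of local costs, and $E\le e_{\max}V$. The expected work of this stage is thus $O(V)$, the same order as reading the loop.

Theorem~\ref{t:local} also bears on the question, left open in \cite{CL}, of which orbit a guess leads to. Cut a period cell out of any solution and close it up by brute force. Its cost is at most $CV/\min_jL_j$. The method returns a periodic solution that follows the given one on all but a fraction $O(1/\min_jL_j)$ of the sites. For a flow the number of exceptional sites is bounded independently of the period. No near recurrence is required.

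\subsection{Continuation of the Hypotheses}

Gluing has to be checked for only one member of a hyperbolic family.

\begin{proposition}\label{p:cont}
Let $F^\eps$ be lattice equations of a fixed range that depend smoothly on $\eps\ge0$, with a fixed wall $W$. Suppose that (H) and (G) hold at $\eps=0$.
\begin{enumerate}
\item[(i)] If (H) holds on $[0,\eps_1]$ with common constants $\kappa,\rho$, then (G) holds on $[0,\eps_1]$.
\item[(ii)] This is the case for all sufficiently small $\eps_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply the implicit function theorem in $\ell^\infty$. It gives $\rho_1\le\rho$ and $\Delta>0$ such that, for $|\eps-\eps'|\le\Delta$ and $y\in X^\eps$, the map $F^{\eps'}$ has exactly one zero $\Phi(y)$ within $\rho_1$ of $y$, and $\|\Phi(y)-y\|\le\rho_1/2$. The wall vanishes there, so $\Phi(y)\in X^{\eps'}$. By uniqueness, $\Phi$ commutes with shifts, and the same construction from $\eps'$ to $\eps$ inverts it.

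If $y^j\to y$ in the product topology, then any limit point of $\Phi(y^j)$ is a zero of $F^{\eps'}$ within $\rho_1/2$ of $y$, and so equals $\Phi(y)$. Thus $\Phi$ is a homeomorphism. As finitely many steps of size $\Delta$ cover $[0,\eps_1]$, it suffices to show that (G) passes from $X=X^\eps$ to $X'=X^{\eps'}$.

For $x\in\Omega$ let $P(x)$ be a nearest point of $X'$, and define $\Psi(x)_z=(\Phi^{-1}P(\sigma^zx))_0$. The map $\Psi:\Omega\to\Omega$ commutes with shifts, equals $\Phi^{-1}$ on $X'$, and is continuous at each point of $X'$. Given $\theta$, use compactness to make three choices:
\begin{itemize}
\item $\theta_1$, such that $\Phi$ takes points at distance at most $2\theta_1$ to points at distance at most $\theta/2$;
\item $\theta_1'\le\theta_1$, as given by (G) for $X$ and $\theta_1$;
\item $\theta'\le\theta/2$, such that $\dist(x,u)\le\theta'$ with $u\in X'$ implies $\dist(\Psi x,\Phi^{-1}u)\le\theta_1'$.
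\end{itemize}
Given $x$, let $y\in X$ be the companion of $\Psi x$. Suppose that $\dist(\sigma^zx,u)\le\theta'$ with $u\in X'$. Then $\sigma^z\Psi x$ is within $\theta_1'$ of $\Phi^{-1}u$, so $\sigma^zy$ is within $2\theta_1$ of $\Phi^{-1}u$. Hence $\sigma^z\Phi y$ is within $\theta/2$ of $u$, and within $\theta$ of $\sigma^zx$. So $\Phi y$ is a companion of $x$ in $X'$.

(ii) A point $y'\in X^\eps$ has local costs $O(\eps^2)$ for the equations $F^0$. By (\ref{e:cpt}) and (G), there is $y\in X^0$ with $\|y'-y\|$ uniformly small as $\eps\to0$. Then $DF^\eps(y')$ is a small perturbation of $DF^0(y)$, and (H) holds with constants $2\kappa$ and $\rho/2$.
\end{proof}

\subsection{Without Hyperbolicity}

Two parts of the argument need no hyperbolicity. The proof of Lemma~\ref{l:repair} for flows used only transitivity. On any isolated transitive set, the geometric Lorenz attractor for example, the thermal descent therefore brings \emph{all} local costs below any fixed $\delta$ in time polynomial in $V$. The other part needs no dynamical hypothesis at all.

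\begin{proposition}\label{p:density}
For any local cost with $X\neq\emptyset$ and any $a>0$ there are $\beta$, $\Theta$ and $L_0$ such that, for all periods $L_j\ge L_0$ and every initial loop, the average of $\mathbb E\,E(x(\tau))/V$ over $1\le\tau\le1+\Theta$ is at most $a$.
\end{proposition}

\begin{proof}
Replacing $x$ by a solution on $Q_R(z)$ leaves, among the affected terms, a cost of at most $CR^{k-1}$, with $C$ independent of $R$. So a site that is not $(R,1)$-improvable has $\sum_{Q_R(z)}e_w\le CR^{k-1}+1$. Summing over $z$ gives $E/V\le C/R+e_{\max}N/V$. Choose $R$, and then $\beta$ and $\Theta$ in (\ref{e:N}).
\end{proof}

Thus ghosts with a cost proportional to the volume are escaped in a time that does not depend on the volume.

\section{Applications}\label{s:appl}

Hypothesis (T) covers transitive Anosov flows, hyperbolic attractors, and suspended horseshoes. We now check (H) and (G) for field theories. Below, $\Box$ is the nearest-neighbor Laplacian on $\Z^k$.

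\subsection{Coupled Map Lattices and the Spatiotemporal Cat}

Let $f$ be a diffeomorphism with a topologically mixing hyperbolic set $\Lambda$, which is the largest invariant set in a compact neighborhood $K$. Let $W$ vanish exactly when $x_0\in K$. Consider the coupled map lattice \cite{BuS}
\[
F^\eps_{(t,j)}=x_{(t+1,j)}-f(x_{(t,j)})-\eps\,\chi(\sigma^{(t,j)}x),\qquad j\in\Z^{k-1},
\]
where $\chi$ is any smooth coupling of finite range. At $\eps=0$, (H) is the exponential dichotomy along orbits in $\Lambda$.

For (G), treat each $j$ separately. Given $a>0$, mixing provides an $n$ such that any two points of $\Lambda$ are joined, up to $a$ at either end, by orbit segments of every length greater than $n$. Mark a time $t$ if $x_t,\dots,x_{t+n}$ lie within $a$ of $p_t,\dots,f^n(p_t)$ for some $p_t\in\Lambda$. Between consecutive marked times $t<t'$, follow the orbit of $p_t$ if $t'-t\le n$, and otherwise use a segment joining $p_t$ to $p_{t'}$. Before a first marked time, after a last one, or if there is none, follow an exact orbit.

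The result is a $3a$-pseudo-orbit in $\Lambda$ that lies within $2a$ of $x$ at the marked times. By the shadowing lemma for locally maximal hyperbolic sets \cite{KH}, an orbit in $\Lambda$ stays uniformly as close to it as we wish, provided $a$ is small. This proves (G). By Proposition~\ref{p:cont}, Theorems~\ref{t:main} and~\ref{t:local} hold for weak coupling, and they continue to hold as the coupling is increased for as long as (H) holds uniformly.

A strongly coupled example is the spatiotemporal cat \cite{GO,GHJSC}, with $F=(q-\Box)x \bmod 1$ for an integer $q\ge1$, and $W=0$. The operator $q-\Box$ has an inverse with summable kernel, which gives (H). Let $\hat F_z\in[-\frac12,\frac12)$ represent $F_z(x)$. Then $y=x-(q-\Box)^{-1}\hat F$ is a solution, and $y_z$ is close to $x_z$ whenever $\hat F$ is small on a large box around $z$. This gives (G). The theorems therefore also apply to every nonlinear deformation reached along a family that satisfies (H) uniformly.

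\subsection{A Field Theory That Traps the Deterministic Descents}

Consider the scalar field equation
\begin{equation}\label{e:example}
F_z=g(x_z)-\eps(\Box x)_z,\qquad g(u)=(u^2-1)(u^2+\tfrac12).
\end{equation}
For $k=1$ it is an area-preserving map of H\'enon type. We keep this formula on $[-3,3]$, extend it smoothly to a circle of length $8$, and let $W$ vanish exactly when $x_0\in[-2,2]$. At $\eps=0$ we have $X=\{\pm1\}^{\Z^k}$ and $g'(\pm1)=\pm3$, so (H) holds, and (G) follows by rounding. By Proposition~\ref{p:cont}, both theorems apply for small $\eps$.

\begin{proposition}
For all small $\eps>0$, uniformly in the periods, the following holds. If a loop has values in $[-2,2]$, and $|x_z|\le\frac14$ at even one site, then neither the Newton descent nor the gradient flow of $E$ takes it to a solution. For independent uniform values in $[-2,2]$, either method thus succeeds with probability at most $(7/8)^V$.
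\end{proposition}

\begin{proof}
On $[-\frac12,\frac12]$ the function $|g|$ increases with $|u|$, and
\[
|g(0)|=\tfrac{128}{256},\qquad|g(\pm\tfrac14)|=\tfrac{135}{256},\qquad|g(\pm\tfrac12)|=\tfrac{144}{256}.
\]
Also $|g|\le13.5$ on $[-2,2]$, and $g(\pm3)=76$.

For the gradient flow, $\partial E/\partial x_w=2g(x_w)g'(x_w)+O(\eps)$ on $[-2,2]^V$. The odd function $gg'$ is positive at $\frac14$ and at $2$. So the flow points strictly inward on every face of the box $\{|x_z|\le\frac14\}\times[-2,2]^{V-1}$. In this box $|F_z|\ge\frac12-O(\eps)$.

Along the Newton descent every $|F_w|$ is nonincreasing. No coordinate can be the first to reach $\pm3$, since that would need $|F_w|\ge76-O(\eps)$. Then $x_z$ cannot reach $\pm\frac12$, since that would need $|F_z|\ge\frac{144}{256}-O(\eps)$, while initially $|F_z|\le\frac{135}{256}+O(\eps)$. Hence $|F_z|\ge\frac12-O(\eps)$ for as long as the flow exists. By (\ref{e:newton}), it must break down in finite time.
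\end{proof}

The wall plays no part in this failure. With such random restarts the two deterministic methods need at least $(8/7)^V$ attempts on average. The thermal descent succeeds from every one of these guesses in polynomial expected time.

\section{Summary and Future Directions}\label{s:sum}

The Newton descent converges once a loop is everywhere close to obeying the equations of motion. We have shown that, for hyperbolic flows and fields with the stated recurrence properties, weak noise brings every loop into that regime. The cost is polynomial in the space-time volume, even though the phase space of a field grows with its spatial size. The result has several limits.

{\bf Hypotheses.} Neither hyperbolicity nor gluing can simply be dropped. An attracting torus with an irrational linear flow is transitive and has no cycle. For $k=2$, encode an aperiodic set of Wang tiles \cite{Berger} by simple zeros of an equation $F_z=g(x_z)$, and let $W$ penalize unused zeros and mismatched neighbors while vanishing near matching ones. Then (H) holds, but there is no periodic solution.

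{\bf Constants.} The exponent in Theorem~\ref{t:main} and the constant in Theorem~\ref{t:local} depend on the system, and our bounds on them are crude. Times are those of the continuous flows. We have done no numerical experiments, and we make no claim about speed at the sizes of present computations.

{\bf Topology.} Theorem~\ref{t:local} ties the orbit to the guess when the cost of the guess is small compared with $V$. For a wild guess we do not control which solution is found, and it may be a repeat of a shorter one. Whether the thermal descent can be made to sample cycles with their trace formula weights is a natural next question.

{\bf Continuum fields.} Uniform hyperbolicity is not expected for the turbulent attractors of the Kuramoto--Sivashinsky or Navier--Stokes equations. For their local discretizations we obtain in general only Proposition~\ref{p:density}. Passing from a small cost to an exact orbit under nonuniform hyperbolicity remains open.

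\end{document}
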